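\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\PB}{\mathcal{P}_B}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Hr}{H^{\mathrm{refl}}_{x;\tau}(M)}

\title{A Short Proof of the Path Integral Formula\\ on Manifolds with Boundary}
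\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ludewig's theorem that the heat operator of a self-adjoint Laplace type operator with involutive boundary conditions is a limit of integrals over spaces of piecewise reflected geodesics. We obtain uniform convergence for all continuous sections and $L^p$ convergence for $1\leq p<\infty$, along arbitrary partitions. The proof consists of a Taylor expansion for one time step, an inequality for the distance to the boundary, and a telescoping sum.
\end{abstract}

\section{Introduction}

Consider the heat equation $(\partial_t+\Delta+V)u=0$ with initial value $u_0$ on a compact Riemannian manifold $M$, closed for the moment. Following Feynman \cite{FH}, one would like to write $u(t,x)$ as a weighted average of $u_0(\gamma(t))$ over all paths $\gamma$ issuing from $x$. {\em Time slicing} gives this a precise meaning. One fixes a partition $\tau$ of $[0,t]$, integrates only over the finite-dimensional manifold $H_{x;\tau}(M)$ of geodesic polygons with these break times, and lets the mesh $|\tau|$ tend to zero:
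\begin{equation}\label{Closed}
 u(t,x)=\lim_{|\tau|\to0}\fint_{H_{x;\tau}(M)}\exp\left(-\frac14\int_0^t|\dot\gamma(s)|^2\dd s-\int_0^tV\bigl(\gamma(s)\bigr)\dd s\right)u_0\bigl(\gamma(t)\bigr)\,\dd\gamma .
\end{equation}
Formulas of this kind are due to Andersson and Driver \cite{AD} for functions and to B\"ar and Pf\"affle \cite{BP} for sections of vector bundles. Ludewig \cite[Thm.~2.21]{Lud} extended them to manifolds with boundary. There the geodesics bounce off $\partial M$ like billiard balls, and each bounce inserts into the integrand an involution $B$ encoding the boundary condition.

\medskip

The proof in \cite{Lud}, which is the only one we know of, verifies the hypotheses of Chernoff's product theorem \cite{Ch,SWW}. To this end, it studies the one-step operators $P_h$ as a family in $h$: strong continuity in $L^p$ and in $C^0$, two derivatives under the integral sign after a change of time, and a separate perturbation argument for the potential. We dispense with all of this and add up the errors of the single steps directly.

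By Taylor's formula, a step of duration $h$ makes an error $O(h)$ within distance $O(\sqrt h)$ of the boundary, and a smaller one further inside. The distance $r$ to the boundary is nonnegative, and reflections can only increase its rate of change along a path. Hence a step starting in this boundary layer raises the mean of $r$ by a multiple of $\sqrt h$, while no step lowers it by more than $O(h)$. Since $r$ is bounded, only $O(h^{-1/2})$ steps start in the layer on average, and their errors add up to $O(\sqrt h)$. This argument, which works equally well for unequal steps, occupies Lemmas~\ref{LemmaStep} and~\ref{LemmaLayer} and the proof of Prop.~\ref{PropSmooth}. From outside, we use only elliptic regularity and Liouville's theorem for billiards.

\medskip

The Gaussian form of the path integral, its $L^p$ bound and the use of the matching identity \eqref{Matching} come from \cite{Lud}; we rederive them. Summing one-step errors along a smooth solution is the classical argument of Lax and Richtmyer \cite{LR}. Counting the steps near the boundary by means of a barrier function is a technique from the numerical analysis of reflected diffusions, see Milstein and Tretyakov \cite{MT} and Leimkuhler, Sharma and Tretyakov \cite{LST}. Our version, Lemma~\ref{LemmaLayer}, is a one-sided discrete form of Tanaka's formula. For related approximations in Euclidean domains, see Costantini \cite{Co}, Bossy, Gobet and Talay \cite{BGT} and Nittka \cite{Ni}.

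The direct approach also takes care of two points in the uniform statement which the argument in the preprint version of \cite{Lud} does not cover. For Dirichlet conditions, $P_h$ is not strongly continuous on $C^0$ (Example~\ref{ExampleScalar}). Moreover, for exceptional starting points, a set of initial velocities of positive measure may fail to produce reflected geodesics (Remark~\ref{RemarkExceptional}).

\medskip

We proceed as follows. After recalling the boundary conditions, the reflected geodesics and the path spaces, we state and prove the theorem in Section~\ref{SectionFormula}. The exceptional starting points are dealt with in Section~\ref{SectionExceptional}.

\section{The Heat Operator and Reflected Paths}

Throughout, $M$ is a compact $n$-dimensional Riemannian manifold with smooth, possibly empty boundary. We write $\n$ for the inward unit normal and $Rw:=w-2\langle w,\n\rangle\n$ for $w\in TM|_{\partial M}$. Let $L=\nabla^*\nabla+V$ act on sections of a real or complex metric vector bundle $\V$ over $M$, where $\nabla$ is a metric connection and $V$ is a smooth symmetric endomorphism field. Every formally self-adjoint Laplace type operator has this form. We set $\alpha:=\|V\|_\infty$.

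\begin{definition}[Involutive Boundary Conditions]
Let $B$ be a symmetric, parallel endomorphism field of $\V|_{\partial M}$ with $B^2=\id$. The space $C^\infty_B$ consists of the smooth sections $u$ of $\V$ such that $Bu=u$ and $B\nabla_\n u=-\nabla_\n u$ on $\partial M$.
\end{definition}

Since $B$ is parallel, differentiating $Bu=u$ along the boundary gives $B\nabla_wu=\nabla_wu$ for $w$ tangent to $\partial M$. Thus every $u\in C^\infty_B$ satisfies
\begin{equation}\label{Matching}
 Bu=u,\qquad B\nabla_{Rw}u=\nabla_wu\qquad\text{on $\partial M$, for all } w\in TM|_{\partial M}.
\end{equation}

These boundary conditions are elliptic \cite[Section~1.11]{Gi}. On the $H^2$ closure of $C^\infty_B$, the operator $L$ is self-adjoint and bounded below, and $\mathrm{dom}(L^k)$ embeds continuously into $H^{2k}$. The spectral theorem and the Sobolev embedding therefore give the following.
\begin{enumerate}
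\item[(H1)] For $u\in\D:=\bigcap_k\mathrm{dom}(L^k)$, the map $s\mapsto e^{-sL}u$ is smooth from $[0,\infty)$ to $C^\infty_B$.
\item[(H2)] For $t>0$, the operator $e^{-tL}$ is bounded from $L^2$ to $C^0$. By duality and the semigroup law, it extends to a bounded operator from $L^1$ to $C^0$.
\end{enumerate}
The space $\D$ contains all smooth sections that vanish near $\partial M$. For the Neumann Laplacian $\Delta$ on functions ($\nabla=d$, $V=0$, $B=1$), it contains all smooth functions that are constant near $\partial M$.

\subsection{Reflected Geodesics and Liouville's Theorem}

\begin{definition}[Reflected Geodesics]
A continuous path $\gamma:[a,b]\to M$ is a {\em reflected geodesic} if it meets $\partial M$ finitely often and always transversally, is a geodesic in between, and satisfies $\dot\gamma(\sigma+)=R\dot\gamma(\sigma-)$ at each hitting time $\sigma\in(a,b)$.
\end{definition}

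Let $\gamma_v$ be the reflected geodesic with initial velocity $v\in T_xM$. If $x\in\partial M$ and $v$ points outward, we let $\gamma_v$ start with velocity $Rv$ and say that it {\em reflects at time zero}. We call $v$ {\em $h$-admissible} if $\gamma_v$ exists on $[0,h]$ and $\gamma_v(h)\notin\partial M$. The following is classical \cite[Chapter~6, \S1]{CFS}.

\begin{proposition}[Liouville]\label{PropLiouville}
For each $h>0$, almost every $v\in TM$ is $h$-admissible, and the map $v\mapsto\dot\gamma_v(h)$ preserves the volume of $TM$ and the length of vectors.
\end{proposition}

\subsection{Path Spaces and their Volume}

Let $\tau=\{0=\tau_0<\dots<\tau_N=t\}$ be a partition, $h_j:=\tau_j-\tau_{j-1}$ and $|\tau|:=\max_jh_j$. As in \cite{Lud}, let $\Hr$ be the set of continuous paths $\gamma:[0,t]\to M$ with $\gamma(0)=x$ such that, for $j=1,\dots,N$, the piece $\gamma|_{[\tau_{j-1},\tau_j]}$ is a reflected geodesic and $\gamma(\tau_j)\notin\partial M$. If $x\in\partial M$, each path is counted twice, once with and once without a reflection at time zero.

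\begin{definition}[$B$-path-ordered Exponential]
For $\gamma\in\Hr$, let $A(s):\V_x\to\V_{\gamma(s)}$ solve $\nabla_sA=VA$ between reflections, with $A(0-)=\id$ and with $A(\sigma+)=BA(\sigma-)$ at every reflection time $\sigma\geq0$. We set $\PB(\gamma):=A(t)$.
\end{definition}

Clearly $\PB$ is multiplicative under concatenation. A solution of $\nabla_s\xi=V\xi$ satisfies $\frac{\dd}{\dd s}|\xi|^2\geq-2\alpha|\xi|^2$, and $B$ is an isometry. Hence
\begin{equation}\label{Gronwall}
 |A(s)^{-1}|\leq e^{\alpha s}.
\end{equation}

The same construction on $TM$, with the Levi-Civita connection, no potential and $R$ in place of $B$, gives isometries $U_j:T_xM\to T_{\gamma(\tau_{j-1})}M$ by transporting up to time $\tau_{j-1}+$. The vectors
\[
 b_j:=U_j^{-1}\dot\gamma(\tau_{j-1}+),\qquad j=1,\dots,N,
\]
determine $\gamma$ and identify $\Hr$ with a set $\Omega_{x;\tau}\subseteq(T_xM)^N$. Solutions of ordinary differential equations depend smoothly on their initial data, and so do the times of transversal hits, by the implicit function theorem. Therefore:
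\begin{enumerate}
\item[(C)] The set of $(x,b)$ with $b\in\Omega_{x;\tau}$ is open in $TM\oplus\dots\oplus TM$. On it, $\gamma(t)$ and $\PB(\gamma)$ are continuous in $(x,b)$ and smooth in $b$.
\end{enumerate}
This includes the case that $x\in\partial M$ and $b_1$ points outward: then $\gamma$ reflects at time zero, and the nearby paths reflect exactly once near time zero.

The chart $\gamma\mapsto b$ makes $\Hr$ a manifold of dimension $nN$. Its tangent vectors are variation fields $X$ along $\gamma$, and we give it the discrete $H^1$ metric
\[
 \|X\|^2:=\sum_{j=1}^Nh_j\,\bigl|\nabla_sX(\tau_{j-1}+)\bigr|^2,
\]
with Riemannian volume $\dd\gamma$. Let $\varphi_h(v):=(h/4\pi)^{n/2}e^{-h|v|^2/4}$ be the centered Gaussian density on $T_xM$ with covariance $(2/h)\,\id$.

\begin{lemma}[The Weight is Gaussian]\label{LemmaGauss}
In the chart $b$, we have
\[
 (4\pi)^{-nN/2}\exp\left(-\frac14\int_0^t|\dot\gamma(s)|^2\dd s\right)\dd\gamma=\prod_{j=1}^N\varphi_{h_j}(b_j)\,\dd b_j .
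\]
\end{lemma}

\begin{proof}
For a variation with parameter $\varepsilon$, torsion-freeness gives
\[
 \nabla_sX(\tau_{j-1}+)=\nabla_\varepsilon(U_jb_j)=U_j\,\partial_\varepsilon b_j+(\nabla_\varepsilon U_j)\,b_j .
\]
Locally, $U_j$ depends only on $b_1,\dots,b_{j-1}$. So the map $(\partial_\varepsilon b_j)_j\mapsto(\nabla_sX(\tau_{j-1}+))_j$ is block triangular with isometries on the diagonal, and $\dd\gamma=\prod_jh_j^{n/2}\dd b_j$. Finally, $\int_0^t|\dot\gamma|^2\dd s=\sum_jh_j|b_j|^2$.
\end{proof}

\subsection{The Path Integral Formula}\label{SectionFormula}

\begin{theorem}[The Heat Operator as a Limit of Path Integrals]\label{Thm}
Let $L$ be endowed with the involutive boundary condition $B$, and let $t>0$. For a partition $\tau$ of $[0,t]$ into $N$ intervals, set
\begin{equation}\label{DefP}
 P_\tau u(x):=(4\pi)^{-nN/2}\int_{\Hr}\exp\left(-\frac14\int_0^t|\dot\gamma(s)|^2\dd s\right)\PB(\gamma)^{-1}u\bigl(\gamma(t)\bigr)\,\dd\gamma .
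\end{equation}
Along any sequence of partitions with $|\tau|\to0$, the following hold.
\begin{enumerate}
\item[(a)] If $u\in L^p(M,\V)$ with $1\leq p<\infty$, then $P_\tau u\to e^{-tL}u$ in $L^p$.
\item[(b)] If $u\in C^0(M,\V)$, then $\sup_{x\in M}|P_\tau u(x)-e^{-tL}u(x)|\to0$. Moreover, $P_\tau u$ is continuous at each point $x$ for which $\Omega_{x;\tau}$ has full measure.
\end{enumerate}
\end{theorem}

\begin{remark}[Exceptional Points]\label{RemarkExceptional}
In \cite[Lemma~2.13]{Lud}, almost every velocity is asserted to be admissible at {\em every} point $x$. Whenever this holds, each $P_\tau u$ in (b) is continuous, and (b) is convergence in the space $C^0(M,\V)$. Liouville's theorem yields the assertion only for almost every $x$, and exceptions do occur. For instance, the rays from a point $x\neq0$ near the center of the unit disc envelop a caustic after one reflection. If we cut out a small convex obstacle whose boundary contains a short smooth arc of this caustic, then a whole interval of directions at $x$ leads to tangential hits. We therefore do not assume the assertion.
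\end{remark}

\begin{example}[Scalar Operators]\label{ExampleScalar}
For $\Delta+V$ on functions, $\PB(\gamma)^{-1}$ equals $\exp(-\int_0^tV(\gamma(s))\dd s)$ in the Neumann case $B=1$. In the Dirichlet case $B=-1$, there is an additional sign for every reflection. The two copies of a path starting on $\partial M$ then cancel, so $P_\tau u|_{\partial M}=0$. In particular, $P_\tau1$ does not tend to $1$ uniformly as $t\to0$, and Chernoff's theorem is not available on $C^0(M)$.
\end{example}

Write $P_h$ for the operator of the partition $\{0<h\}$. By Lemma~\ref{LemmaGauss},
\begin{equation}\label{Factor}
 P_hu(x)=\int\varphi_h(v)\,\PB(\gamma_v)^{-1}u\bigl(\gamma_v(h)\bigr)\,\dd v,\qquad\quad P_\tau=P_{h_1}\cdots P_{h_N},
\end{equation}
where the integral is over the $h$-admissible $v\in T_xM$. For the second identity, integrate successively over $b_N,\dots,b_1$, using the isometric substitutions $v=U_jb_j$ and the multiplicativity of $\PB$.

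Let $S_h$ and $S_\tau$ be the operators \eqref{DefP} belonging to the Neumann Laplacian $\Delta$, for which $\PB\equiv1$. They preserve positivity, and $S_h1\leq1$. By Prop.~\ref{PropLiouville}, we have $S_h1=1$ almost everywhere and, for $f\geq0$,
\[
 \int_MS_hf=\int_{TM}\varphi_h(v)f\bigl(\gamma_v(h)\bigr)\dd v=\int_{TM}\varphi_h(v)f\bigl(\gamma_v(0)\bigr)\dd v=\int_Mf .
\]
In particular, all our operators respect equality almost everywhere. From \eqref{Gronwall} and Jensen's inequality $(S_\tau|u|)^p\leq S_\tau(|u|^p)$, we get
\begin{equation}\label{Domination}
 |P_\tau u|\leq e^{\alpha t}S_\tau|u|,\qquad\quad\|P_\tau u\|_{L^p}\leq e^{\alpha t}\|u\|_{L^p}.
\end{equation}

The main point is the convergence for smooth data. Here and below, $\|\cdot\|_{L^\infty}$ is the essential supremum.

\begin{proposition}\label{PropSmooth}
For $u\in\D$, we have $\|P_\tau u-e^{-tL}u\|_{L^\infty}\to0$ as $|\tau|\to0$.
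\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Thm.~\ref{Thm}]
Part (a) follows at once: $\D$ is dense in $L^p$, the operators $P_\tau$ are uniformly bounded on $L^p$ by \eqref{Domination}, and $e^{-tL}$ is bounded on $L^p$ by (H2).

For (b), let $\varepsilon>0$. Choose a smooth section $\tilde u$ with $|u-\tilde u|\leq\varepsilon$, and a smooth function $0\leq\chi\leq1$ that equals one near $\partial M$ and has $\int_M\chi\leq\varepsilon$. Then $u':=(1-\chi)\tilde u$ lies in $\D$, and
\[
 |u-u'|\leq w:=\varepsilon+\|u\|_\infty\,\chi .
\]
By \eqref{Domination},
\[
 |P_\tau u-e^{-tL}u|\leq|P_\tau u'-e^{-tL}u'|+e^{\alpha t}S_\tau w+|e^{-tL}(u-u')| .
\]
The function $w$ is constant near $\partial M$, so Prop.~\ref{PropSmooth} applies to the pair $(\Delta,w)$ as well as to $(L,u')$. With (H2) for $\Delta$ and for $L$, we obtain
\[
 \limsup_{|\tau|\to0}\|P_\tau u-e^{-tL}u\|_{L^\infty}\leq e^{\alpha t}\|e^{-t\Delta}w\|_\infty+\|e^{-tL}(u-u')\|_\infty\leq C\|w\|_{L^1},
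\]
where $C$ does not depend on $\varepsilon$. Since $\|w\|_{L^1}=O(\varepsilon)$, the left hand side is zero.

It remains to pass from almost every point to every point. Fix $x\in M$ and trivialize $TM$ and $\V$ isometrically near $x$. By Lemma~\ref{LemmaGauss}, $P_\tau u(y)$ is then an integral against a fixed Gaussian probability measure on $\R^{nN}$, with integrand bounded by $e^{\alpha t}\|u\|_\infty$ (and zero outside $\Omega_{y;\tau}$). As $y\to x$, the integrand converges pointwise on $\Omega_{x;\tau}$, by (C). This set has measure $S_\tau1(x)$, so dominated convergence gives
\[
 \limsup_{y\to x}|P_\tau u(y)-P_\tau u(x)|\leq e^{\alpha t}\|u\|_\infty\bigl(1-S_\tau1(x)\bigr).
\]
This proves the continuity statement. As $e^{-tL}u$ is continuous and sets of full measure are dense, it also gives
\[
 |P_\tau u(x)-e^{-tL}u(x)|\leq\|P_\tau u-e^{-tL}u\|_{L^\infty}+e^{\alpha t}\|u\|_\infty\bigl(1-S_\tau1(x)\bigr).
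\]
The last term vanishes unless $x$ is exceptional, and it tends to zero uniformly in $x$ by Lemma~\ref{LemmaMass} below.
\end{proof}

Prop.~\ref{PropSmooth} rests on two estimates for a single step.

\begin{notation}
Fix $\delta\in(0,1)$ and a smooth function $r:M\to[0,1]$ such that
\[
 r^{-1}(0)=\partial M,\qquad|dr|\leq1,\qquad|dr|=1\ \text{ on }\{r\leq\delta\}.
\]
Such a function is obtained by flattening the distance to $\partial M$ outside a collar; if $\partial M=\emptyset$, take $r\equiv1$. Set $\kappa:=\|\nabla^2r\|_\infty$.

In the next two proofs, $x$ is an interior point at which almost every $v$ is $h$-admissible. Almost every point is of this kind. We write $\E$ for the mean with respect to $\varphi_h(v)\dd v$ on $T_xM$. Note that $\E(h|v|)^k$ is a constant multiple of $h^{k/2}$.
\end{notation}

\begin{lemma}[The Error of One Step]\label{LemmaStep}
There is a constant $C$ such that for all $u\in C^\infty_B$ and $0<h\leq1$,
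\[
 |P_hu-u+hLu|\leq C\|u\|_{C^3}\,h\,\min\bigl\{1,\sqrt h/r\bigr\}\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Assume $\|u\|_{C^3}\leq1$. Along $\gamma=\gamma_v$, let $Q(s):=A(s)^{-1}$ and define the $\V_x$-valued functions
\[
 f:=Qu,\qquad g:=Q\nabla_{\dot\gamma}u,\qquad p:=Q\nabla^2u[\dot\gamma,\dot\gamma],\qquad q:=QVu .
\]
At a reflection, $Q$ changes to $QB$ and $\dot\gamma$ to $R\dot\gamma$. Hence $f$ and $g$ are continuous, by \eqref{Matching}. Between reflections, $(Q\xi)'=Q(\nabla_s\xi-V\xi)$ for every section $\xi$ along $\gamma$, so that $f'=g-q$ and $g'=p-QV\nabla_{\dot\gamma}u$. Integrating twice yields
\begin{equation}\label{Taylor}
 f(h)=u(x)+h\nabla_vu+\frac{h^2}2\nabla^2u[v,v]-hVu(x)+\rho,
\end{equation}
where
\[
 \rho=\int_0^h\Bigl((h-s)\bigl(p(s)-p(0)\bigr)-\bigl(q(s)-q(0)\bigr)-(h-s)QV\nabla_{\dot\gamma}u\Bigr)\dd s .
\]
Put $a:=\sqrt h+h|v|$. By \eqref{Gronwall}, we always have
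\[
 |\rho|\leq C\bigl(h^2|v|^2+h+h^2|v|\bigr)\leq Ca^2 .
\]
If $\gamma$ reflects, then $r(x)\leq h|v|\leq a$, and so $|\rho|\leq Ca^3/r(x)$. If it does not, then $p$ and $q$ are smooth, with $|p'|\leq C(1+|v|)|v|^2$ and $|q'|\leq C(1+|v|)$. As $h(1+|v|)\leq a$, this gives
\[
 |\rho|\leq C\bigl(ah^2|v|^2+ah+h^2|v|\bigr)\leq Ca^3\leq Ca^3/r(x).
\]
Thus $|\rho|\leq C\min\{a^2,a^3/r(x)\}$ in both cases, and $\E|\rho|\leq Ch\min\{1,\sqrt h/r(x)\}$. Now take the mean of \eqref{Taylor}. We have $\E f(h)=P_hu(x)$ and $\E\nabla_vu=0$, while $\frac{h^2}2\E\nabla^2u[v,v]=h\operatorname{tr}\nabla^2u=-h\nabla^*\nabla u$.
\end{proof}

\begin{lemma}[The Boundary Layer]\label{LemmaLayer}
For every $K>0$, there is $c_K>0$ such that, whenever $K\sqrt h\leq\delta$,
\[
 c_K\sqrt h\;\mathbf 1_{\{r\leq K\sqrt h\}}\leq S_hr-r+n\kappa h\qquad\text{almost everywhere.}
\]
\end{lemma}

\begin{proof}
Let $y(s):=r(\gamma_v(s))$. Between reflections we have $|y''|\leq\kappa|v|^2$, and at each reflection $y'$ jumps upward. Hence
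\[
 y(h)\geq z-\tfrac12\kappa h^2|v|^2,\qquad\text{where }z:=r(x)+h\,dr(v).
\]
Since also $y(h)\geq0$, we may replace $z$ in this inequality by $\max\{z,0\}=z+z_-$. Taking means gives
\[
 S_hr(x)\geq r(x)+\E z_--n\kappa h .
\]
Here $\E z_-\geq0$. If $r(x)\leq K\sqrt h$, then $|dr|=1$ at $x$, so $h\,dr(v)=\sqrt{2h}\,Z$ with $Z$ standard normal. Then $\E z_-\geq c_K\sqrt h$ with $c_K:=\E(K+\sqrt2Z)_->0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{PropSmooth}]
Fix $K>0$ and let $|\tau|\leq\min\{1,\delta^2/K^2\}$. All inequalities below hold almost everywhere, with constants $C$ independent of $K$ and $\tau$. With $u_s:=e^{-sL}u$, we have the telescoping sum
\[
 P_\tau u-u_t=\sum_{j=1}^NP_{h_1}\cdots P_{h_{j-1}}e_j,\qquad e_j:=P_{h_j}u_{t-\tau_j}-u_{t-\tau_{j-1}} .
\]
By (H1), the sections $u_s\in C^\infty_B$, $0\leq s\leq t$, are bounded in $C^3$, and $u_{s+h}=u_s-hLu_s+O(h^2)$ uniformly. Since $h\leq\min\{1,\sqrt h/r\}$, Lemma~\ref{LemmaStep} and then Lemma~\ref{LemmaLayer} give
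\[
 |e_j|\leq Ch_j\Bigl(\frac1K+\mathbf 1_{\{r\leq K\sqrt{h_j}\}}\Bigr)\leq\frac{Ch_j}K+\frac{C\sqrt{|\tau|}}{c_K}\bigl(S_{h_j}r-r+n\kappa h_j\bigr).
\]
Apply the positive operator $S_{h_1}\cdots S_{h_{j-1}}$ and sum over $j$. The terms involving $r$ telescope again, to $S_\tau r-r\leq1$. By \eqref{Domination}, we conclude that
\[
 \|P_\tau u-u_t\|_{L^\infty}\leq Ce^{\alpha t}\left(\frac tK+\frac{\sqrt{|\tau|}}{c_K}(1+n\kappa t)\right).
\]
Now let $|\tau|\to0$, and afterwards $K\to\infty$.
\end{proof}

\subsection{Exceptional Starting Points}\label{SectionExceptional}

The last lemma is needed only for the points described in Remark~\ref{RemarkExceptional}. Its proof is an argument of Doeblin type: a single step loses little mass, and with probability at least $1/3$ it leads to a point from which no more mass is lost.

\begin{lemma}[The Missing Mass]\label{LemmaMass}
We have $\sup_{x\in M}\bigl(1-S_\tau1(x)\bigr)\to0$ as $|\tau|\to0$.
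\end{lemma}

\begin{proof}
Decrease $\delta$ so that geodesics of length less than $\delta$ have no conjugate points. For $x\in M$ and $h>0$, let $G$ be the set of $v\in T_xM$ satisfying
\[
 h|v|<\delta\qquad\text{and, if $r(x)\leq\delta$,}\qquad|dr(v)|>\kappa h|v|^2 .
\]
Substituting $v=w/\sqrt h$, we see that the $\varphi_h$-measure of $G$ is at least $1-\epsilon(h)$, where $\epsilon$ is nondecreasing, independent of $x$, and tends to zero with $h$.

Let $v\in G$. If $r(x)>\delta$, then $\gamma_v$ does not reach $\partial M$ by time $h$. If $r(x)\leq\delta$, consider $y=r\circ\gamma_v$ for as long as it exists in $[0,h]$. The function $|y'|$ is continuous across reflections, so $|y'|\geq|dr(v)|-\kappa h|v|^2>0$. Thus every hit is transversal, and $y'$ changes sign only at reflections, where it passes from negative to positive. Hence there is at most one reflection, and none if $dr(v)>0$. In either case, $\gamma_v$ exists on $[0,h]$. Each ray in $T_xM$ contains at most one $v\in G$ with $\gamma_v(h)\in\partial M$, so almost every $v\in G$ is $h$-admissible. Therefore
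\begin{equation}\label{Loss}
 1-S_h1(x)\leq\epsilon(h).
\end{equation}

Now let $\epsilon(h)\leq1/3$. Since $G=-G$, the admissible $v\in G$ for which $\gamma_v$ does not reflect have measure at least $(1-\epsilon(h))/2\geq1/3$. On this open set, $v\mapsto\gamma_v(h)=\exp_x(hv)$ is a local diffeomorphism, so it pulls back null sets to null sets. Consequently, every Borel function $m\geq0$ that vanishes almost everywhere satisfies
\begin{equation}\label{Contraction}
 S_hm(x)\leq\tfrac23\sup m .
\end{equation}

The functions $m_j:=1-S_{h_{j+1}}\cdots S_{h_N}1$ are nonnegative and vanish almost everywhere. They satisfy $m_N=0$ and $m_{j-1}=(1-S_{h_j}1)+S_{h_j}m_j$. For small $|\tau|$, \eqref{Loss} and \eqref{Contraction} give $\sup m_{j-1}\leq\epsilon(|\tau|)+\frac23\sup m_j$. Hence $1-S_\tau1=m_0\leq3\epsilon(|\tau|)$ everywhere.
\end{proof}

\end{document}
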